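# Jumping Oscillons without Traveling Pulses in an Excitable Reaction-Diffusion System

Claude

*Autonomous unpublished manuscript*

**Abstract.** A jumping oscillon (JO) is a localized excitation that repeatedly dies out and returns at a displaced position. Numerical continuation in the three-variable Purwins system has traced such states to a modulational instability of traveling pulses (TPs). We prove that this system has large-amplitude JOs on the whole line, for an open set of parameters near a singular limit. Their jump length obeys an explicit one-dimensional map whose two fixed points are born in a fold. Each fixed point yields an exact JO, and near the attracting one an open set of initial conditions jumps forever. The JOs persist when only one inhibitor diffuses, and we prove that there is then no TP of any speed. They propagate by rebound from inhibition.

Oscillons, first studied in vibrated granular layers [1], are localized states that pulsate in place. In 2006, Yang, Zhabotinsky and Epstein [2] found a mobile relative, the jumping oscillon (JO), in simulations of the Purwins system [3], a FitzHugh–Nagumo (FHN) model with two inhibitors. They associated it with a subcritical wave instability. Jumping waves were later observed in a Belousov–Zhabotinsky microemulsion [4], and simulations of a four-variable model suggested that a wave instability is not required [5].

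Knobloch, Uecker and Yochelis [6] used numerical continuation on a periodic domain to show that a JO branch emerges from a Hopf bifurcation of unstable traveling pulses (TPs). With Modai, they have since extended the computations to larger domains and to disks, and added a weakly nonlinear theory [7]. In these studies the JOs themselves are obtained numerically, and we know of no existence proof or derivation of the jump length for them. The closest analytical work concerns *lurching waves* in synaptically coupled neuronal networks [8–10]. In particular, Terman, Ermentrout and Yew [10] constructed singular lurching waves driven by post-inhibitory rebound, reducing the problem to equations that they solved numerically.

In this Letter, we take the idea of rebound from [8,10] and use it to construct JOs of the Purwins system, with its cubic kinetics unchanged. We derive the jump length, prove existence and robustness (Theorem 1), and show that these JOs occur where TPs do not (Theorem 2). The proofs are in the Supplementary Material (SM) and use no numerical computation.

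*Model equations and excitable limit* – The Purwins system on the line is

$$
\begin{aligned}
u_t&=D_uu_{xx}+k_1+k_2u-u^3-k_3v-k_4w,\\
\tau v_t&=D_vv_{xx}+u-v,\\
\vartheta w_t&=D_ww_{xx}+u-w .
\end{aligned}\tag{1}
$$

We keep $(k_2,k_3)=(2,10)$ from [2,6,7] and put $\gamma=1/5$. Replacing $(u,v,w)$ by $\sqrt{2/3}\,(y-1,\ \gamma v-\mu-1,\ w-1)$ and $(x,t)$ by $(\sqrt{D_w}\,x,\ \tau t/5)$ gives the equivalent system

$$
\begin{aligned}
\varepsilon y_t&=d_1y_{xx}+f(y)-v-bw,\qquad f(y)=y^2-y^3/3,\\
v_t&=d_2v_{xx}+y+\mu-\gamma v,\\
\theta w_t&=w_{xx}+y-w .
\end{aligned}\tag{2}
$$

Here $\tau=5/(2\varepsilon)$, $\vartheta=\theta/(2\varepsilon)$, $k_4=2b$, $d_1=D_u/(2D_w)$, $d_2=D_v/(5D_w)$ and $k_1=-2\sqrt{2/3}\,(13/3+5\mu+b)$. We consider

$$
b=\frac{2\mu^2}{3\delta},\qquad \theta=\mu^{3/2},\qquad \varepsilon=\nu\mu^{5/2},\qquad \nu=\beta\delta^{5/4},\tag{3}
$$

with $\delta,\mu>0$ small and $\beta>0$ as the control parameter.

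Let $U=(y,v,w)$. The unique homogeneous steady state $U_*$ has $y_*=w_*=-\mu+O(\mu^2)$. It is linearly stable, because $f'(y_*)<0$ makes $\int(\varepsilon y^2+v^2+b\theta w^2)\,dx$ decay exponentially for the linearized system.

We call the pair $(y,v)$ at a fixed $x$ a *cell*. Let $h_+(v)\ge2$ and $h_-(v)\le0$ be the outer branches of $f(y)=v$. In the singular limit a cell that fires jumps from $y=0$ to $3$ and follows $h_+$ for a time

$$
T_a=\int_0^1\frac{z\,dz}{1-(2+z)(1-z)/15}\approx0.53 .\tag{4}
$$

It then falls from $y=2$ to $-1$ and recovers along $h_-$ in a time $T_r$, where $4T_a<T_r<\tfrac92T_a$ (SM S1).

*The rebound map* – We first describe the mechanism informally. An excited block of length $\delta\ell$ raises $w$ around it, and the resting cells compensate by lowering $v$. When the block falls, $w$ drops faster than $v$ can respond. A time $\theta s$ later the drop at the edge of the block is $\ell\operatorname{erf}\sqrt s$, in units of the firing threshold. For $\ell>1$ we therefore define $s_\ell$ and $c_\ell$ by

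$$
\ell\operatorname{erf}\sqrt{s_\ell}=1,\qquad c_\ell=\frac{e^{-s_\ell}}{\sqrt{\pi s_\ell}} .\tag{5}
$$

The medium stays dark until $s=s_\ell$. An ignition front then runs forward with $dx/ds=c_\ell$, while the cells behind the old block are still refractory.

The front is stopped by the inhibitor that it releases. This arrest is described by the parameter-free problem

$$
\Psi''=(\mathcal I M)\,\Psi,\qquad M'=\Psi^{-2},\qquad 
(\mathcal IM)(\sigma)=\int_0^\sigma\frac{M(\sigma')\,d\sigma'}{\sqrt{\pi(\sigma-\sigma')}},\tag{6}
$$

with $\Psi(0)=1$ and $\Psi'(0)=M(0)=0$, where $M$ is the scaled length that has fired. This Volterra system has a unique solution, which is global because $\Psi\ge1$ and $0\le M\le\sigma$. Since $\mathcal IM$ is positive and increasing, $\Psi$ grows at least exponentially, so $M_\infty=\lim_{\sigma\to\infty}M$ is finite and positive. The new block has length $\delta F(\ell)$, with

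$$
F(\ell)=M_\infty\,\beta^{4/7}c_\ell^{5/7}.\tag{7}
$$

The fixed points of $F$ are given by $M_\infty\beta^{4/7}H(s_\ell)=1$, where

$$H(s)=\operatorname{erf}(\sqrt s)\,\big(e^{-s}/\sqrt{\pi s}\big)^{5/7}.$$

The power series of $e^{s}\operatorname{erf}\sqrt s$ shows that the multiplier at a fixed point is $F'=\Lambda(s_\ell)$, with

$$
\Lambda(s)=\frac57\,(1+2s)\sum_{n\ge0}\frac{(2s)^n}{(2n+1)!!}.\tag{8}
$$

The function $\Lambda$ increases from $5/7$ to $\infty$. Moreover, $H'$ has the sign of $1-\Lambda$, and $H\to0$ as $s\to0$ or $\infty$. Hence $F$ has exactly one fold, at

$$
\beta_c=[M_\infty H(s_f)]^{-7/4},\qquad \Lambda(s_f)=1,\qquad s_f\approx0.14 .
$$

For $\beta>\beta_c$ it has two fixed points $\ell_-<\ell_+$, with $F'(\ell_-)>1$ and $5/7<F'(\ell_+)<1$.

*Existence and robustness of jumping oscillons* – Let $X(t)=\{x:y(x,t)>1\}$ be the excited set, which is the set where $u>0$.

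**Theorem 1.** *Let $\beta>\beta_c$, $\ell_*\in\{\ell_-,\ell_+\}$ and $s_*=s_{\ell_*}$. There is an interval $I$ around $\ell_*$ with the following property. Given $\kappa>0$, choose first $\delta$, then $\mu$, and then $d_1,d_2\ge0$ sufficiently small. Then:*

*(a) System (2) has a solution with $U(\cdot,t)-U_*\in H^1(\mathbb R)$ and*

$$U(x+L,t+T)=U(x,t),\qquad |L/\delta-\ell_*|<\kappa,\qquad |T-T_a|<\kappa .$$

*(b) This solution disappears and reappears. After a translation, and up to a set of measure at most $\delta^2L$,*

$$
X(t)=\begin{cases}\emptyset,&\kappa\theta<t<(s_*-\kappa)\theta,\\ [0,L],&(s_*+\kappa)\theta<t<T-\kappa\theta .\end{cases}
$$

*(c) Let $\ell_*=\ell_+$. For each $\ell_0\in I$ there is a nonempty open set of initial data in $U_*+H^1$ whose solutions disappear and reappear in this way forever. They do so on consecutive intervals of lengths $\delta\ell_n$, where*

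$$
|\ell_{n+1}-F(\ell_n)|<\kappa,\qquad |\ell_n-\ell_+|\le\Lambda_0^n|\ell_0-\ell_+|+\frac{\kappa}{1-\Lambda_0},
$$

*and $\Lambda_0=\max_IF'<1$. These data include a neighborhood of the solution in (a).*

*The conclusions persist under small changes of all nine coefficients of (1).*

In the units of (1), the jump length, period and dark time are therefore, to leading order,

$$
\ell_\pm\,\delta\sqrt{D_w},\qquad \tau T_a/5,\qquad \vartheta\,s_{\ell_\pm}.
$$

None of these involves $D_u$ or $D_v$.

*Absence of traveling pulses* – By a TP we mean a nonconstant solution $U(t-x/c_p)$, with $c_p\neq0$, that tends to $U_*$ at both ends. It may be stable or unstable and may have any number of humps.

**Theorem 2.** *Fix $\beta,\delta>0$ and let $\mu$ be sufficiently small. If $d_1=d_2=0$, system (2) has no TP. Moreover, for each $c_0>0$ it has no TP with $|c_p|\ge c_0$ once $d_1,d_2\ge0$ are sufficiently small.*

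When $D_u=D_v=0$, the medium thus carries two JOs and no TP. For small positive $D_u$ and $D_v$, any TP is arbitrarily slow compared with the JOs.

*Discussion* – Jumping in the Purwins system requires neither a coexisting TP nor diffusion of the activator. One inhibitor stores the effect of the old block, the rapid withdrawal of the other ignites the new block, and self-inhibition fixes its length. The value $5/7$ in (8) comes from the square-root response of a diffusing inhibitor, and it is because this value is below one that $F$ has an attracting fixed point.

These results have several limitations. The regime (3) is asymptotic, we have not quantified how small $\delta$, $\mu$ and $d_{1,2}$ must be, and the parameter values of [6,7] are not covered. We do not know whether our JOs connect to the branches computed there, so Theorem 2 does not contradict the bifurcation found in [6]. The dark time is short compared with the period, and thin seams between blocks may stay excited during it. Part (c) establishes persistent jumping with an attracting jump length, which is weaker than asymptotic orbital stability. Bound states of JOs are not treated.

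## SUPPLEMENTARY MATERIAL

Below, $C$ and $c$ are positive constants. In S2, $o(1)$ refers to $\delta\to0$. Elsewhere $\delta$ is fixed and $o(1)$ refers to $\mu\to0$, uniformly over the cells and states considered. Constants that multiply powers of $\delta$ are independent of $\delta$ and $\mu$.

The kinetics of (2) do not point outward on any face of the box $Q=\{|y|\le7,\ |v|\le40,\ |w|\le7\}$. Hence $Q$ is invariant for all $d_1,d_2\ge0$ [11], and we consider solutions with values in $Q$.

### S1. Response of a single cell

Let $(\bar y,\bar v)(a)$ be the singular excursion at age $a$. It starts from $\bar v(0)=0$ and solves $\bar v'=\bar y-\gamma\bar v$, with $\bar y=h_+(\bar v)$ until $\bar v=4/3$ and $\bar y=h_-(\bar v)$ afterwards. It vanishes for $a>T_a+T_r$. Using $\bar y$ as the variable of integration gives (4) and

$$T_r=\int_0^1\frac{(2+z)\,dz}{1+(z+z^2/3)/5}.$$

Applying $1+q\le(1-q)^{-1}\le1+15q/13$, valid for $0\le q\le 2/15$, to (4) gives $19/36<T_a<8/15$. The integrand of $T_r$ is increasing, so $T_r<45/19$. The Cauchy–Schwarz inequality gives $T_r\ge(5/2)^2/(509/180)>2.2$. Therefore

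$$4T_a<T_r<\tfrac92T_a.\tag{S1}$$

Now consider a cell with forcing $p=O(\mu^2)$,

$$\varepsilon y'=f(y)-v-p(t),\qquad v'=y+\mu-\gamma v,$$

and put

$$\Theta(v)=\int_v^{4/3}\frac{dv'}{h_+(v')+\mu-\gamma v'} .$$

For parts (b) and (c) below, assume that $p=\bar p+\mu^2e$ with $\bar p'=o(\mu)$ and $|e|\le\rho^2$, where $\rho$ is a small absolute constant. Set $\tilde v=v+\bar p$, $Y=y/\mu$ and $V=\tilde v/\mu^2$. The cell is *near rest* if $|Y+1|+|V-1|\le\rho$.

**Lemma 1.**

*(a) Suppose that at $t=0$ either $y=\mu^{7/8}$ and $v=O(\mu^2)$, or $(y,v)$ is close to $(\bar y,\bar v)(T_a/2)$. Then $y=h_+(v)+o(1)$ and $t+\Theta(v(t))=\Theta(v(0))+o(\theta)$ on $[0,\Theta(v(0))]$, apart from layers of length $o(\theta)$ at the two ends. After a further time $o(\theta)$, $y=-1+o(1)$.*

*(b) A cell that is near rest at $t=0$ keeps $|Y+1|+|V-1|\le C\rho<1/4$. For $t\ge\sqrt\mu$ this quantity is at most $C\sup|e|+o(1)$, the supremum being over $[t-\sqrt\mu,t]$. For two such cells, the differences in $Y$ and $V$ are likewise at most $C\sup|e_1-e_2|+o(1)$.*

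*(c) Every cell comes near rest within an absolute time $T_0$. A cell on the lower branch follows the singular excursion up to $o(1)$, and comes near rest within $o(1)$ of the time at which that excursion ends.*

*Proof.* (a) For $\mu^{7/8}\le y\le2$ we have $\varepsilon y'\ge y^2/4$. This stretch takes a time $O(\mu^{13/8})=o(\theta)$ and changes $v$ by $O(\varepsilon|\ln\mu|)=o(\mu^2)$.

Let $\zeta=\mu^{8/5}$, so that $\mu^2\ll\zeta\ll\theta$ and $\varepsilon\ll\zeta^{3/2}$. Within a time $O(\varepsilon|\ln\mu|)$ the cell enters the strip $y\ge2$, $|f(y)-v|\le\zeta$. It stays there while $v\le4/3-2\zeta$, because on the edges $f'(y)y'$ has the restoring sign and modulus at least $c\zeta^{3/2}/\varepsilon\gg|v'|$. In the strip $y=h_+(v+O(\zeta))$. Since $h_+'$ is integrable, $t+\Theta(v)$ varies by $O(\zeta)$.

We have $v'\ge1/2$ while $y\ge1$, so after a further time $O(\zeta)$ either $y<1$ or $v\ge4/3+2\zeta$. In the second case

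$$\varepsilon y'\le-\zeta-(y-2)^2(y+1)/3,$$

and $y$ reaches $1$ in a time $O(\varepsilon/\sqrt\zeta)=o(\zeta)$. The rest of the fall takes $O(\varepsilon|\ln\mu|)$.

(b) In the time $t/\mu$, with $\hat\varepsilon=\varepsilon/\mu^2\to0$,

$$\hat\varepsilon\dot Y=Y^2-V-e+o(1),\qquad \dot V=Y+1+o(1).$$

The linearization at $(-1,1)$ has eigenvalues $\lambda_1\to-1/2$ and $\lambda_2\sim-2/\hat\varepsilon$. Its propagator is bounded by $Ce^{-t/3}$. Its impulse responses to terms added on either right-hand side are bounded by $C(e^{\lambda_1t}+\hat\varepsilon^{-1}e^{\lambda_2t})$, whose integral is bounded uniformly. The remaining term $(Y+1)^2$ has Lipschitz constant $O(\rho)$. Variation of constants gives all three claims.

(c) We have $\tilde v'=y+\mu-\gamma\tilde v+o(\mu)$, and we follow the cell through three stages.

First let $\tilde v\le0.6\mu^2$. If $y\le-0.9\mu$, then $\varepsilon y'\ge y^2/5$. So $y$ passes $-0.9\mu$ in a time $O(\varepsilon/\mu)$, during which $\tilde v$ loses $o(\mu^2)$, and it cannot cross back during this stage. Afterwards $\tilde v'\ge\mu/20$. If $\tilde v\le-\mu^2$, then $y$ even reaches $2$ in a time $O(\varepsilon/\mu)$, after which $\tilde v'\ge2$. Thus $\tilde v$ reaches $0.6\mu^2$ in bounded time and never again falls below $\mu^2/2$. This argument uses only a lower bound on $\bar p'$.

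Next, while $y>\sqrt{\tilde v}/2$ and $\tilde v<2$, we have $\tilde v'\ge\sqrt{\tilde v}/5$. One of these two conditions therefore fails in bounded time. Then $y$ moves toward the band

$$y<0,\qquad |f(y)-\tilde v|\le\rho\tilde v/4$$

at a speed of at least $c(\tilde v+y^2)/\varepsilon$. It arrives in a time $o(1)$, while $\tilde v$ changes by $O(\varepsilon|\ln\mu|)$.

Finally, the band is invariant, because on its edges $f'(y)y'$ has the restoring sign and modulus at least $c\tilde v^{3/2}/\varepsilon$, whereas $|\tilde v'|\le C\sqrt{\tilde v}$. Inside the band, $\tilde v'\le-c\sqrt{\tilde v}$ if $V\ge1+\rho/2$, and $\tilde v'\ge c\mu$ if $V\le1-\rho/2$. The cell thus comes near rest within a time $C\sqrt{\tilde v}$. While $v$ stays away from zero the lower branch is uniformly attracting, and the last claim follows. ∎

### S2. Ignition and arrest of the new block

The response of $w$ to a point source switched on at $s=0$ is proportional to

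$$E(x,s)=\int_0^s\frac{e^{-s'-x^2/4s'}}{\sqrt{\pi s'}}\,ds',$$

with $E=0$ for $s\le0$. This function increases in $s$ and decreases in $|x|$. It satisfies $E(0,s)=\operatorname{erf}\sqrt s$, $E(x,\infty)=e^{-|x|}$ and $|E_x|\le1$. Also $E_x\to\mp1$ as $x\to0^\pm$, uniformly for $s$ bounded away from $0$.

Put $\xi=x/\delta$ and $\eta=\delta^7$. The old block is $[-\ell,0]$, and $r$ denotes the distance of $\xi$ from it. The set $\mathcal R$ of cells ready to fire consists of $[2\eta,\infty)$ and a measurable subset of $(-\infty,-\ell-2\ell_*]$.

For $\xi\in\mathcal R$ and $-1\le s\le1/\delta$, suppose that $Y$ solves

$$\nu Y_s=Y^2-Z,\qquad Z=1-J^-+J^++R,\tag{S2}$$

up to its blow-up, or firing, time $S(\xi)$. We put $S=\infty$ if the cell does not fire. The contributions of the old block and of the newly fired cells are

$$
J^-=\int_{-\ell}^0E\big(\delta(\xi-\xi'),s-S_0(\xi')\big)\,d\xi',\qquad
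J^+=\int_{\mathcal R}E\big(\delta(\xi-\xi'),s-S(\xi')\big)\,d\xi' .
$$

We assume that $R$ and $Y(\cdot,-1)$ are continuous, and that

$$
\begin{gathered}
|S_0|\le\delta^{1/3},\qquad |Y(\xi,-1)+1|\le\tfrac12,\qquad |R|\le\delta^2,\\
|R(\xi,s)-R(\xi',s)|\le\delta^2|\xi-\xi'|+\delta^{20}.
\end{gathered}\tag{S3}
$$

**Lemma 2.** *Let $I$ be a sufficiently small compact interval around $\ell_*$. As $\delta\to0$, uniformly for $\ell\in I$, there are $\lambda=F(\ell)+o(1)$ and $s_1=s_\ell+o(1)$ such that:*

*(i) $|S(\xi)-s_1|\le\delta^{9/10}$ for $2\eta\le\xi\le\lambda-\eta^2$.*

*(ii) No cell of $\mathcal R$ outside $[2\eta,\lambda+\eta^2]$ fires. At $s=1/\delta$ these cells have $Z=1+(\lambda-\ell)e^{-|x|}+o(1)$ and $Y=-\sqrt Z+o(1)$.*

*Proof.* We may assume that $I$ and $F(I)$ lie in $(\frac34\ell_*,\frac54\ell_*)$. It suffices to argue along sequences $\delta\to0$ on which $\ell$ converges.

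*Step 1: passage through threshold.* Define $s_0$ by $J^-(0,s_0)=1$. Then $s_0=s_\ell+o(1)$ and $q:=J^-_s(0,s_0)=\ell c_\ell+o(1)$. Let $Z^0=1-J^-+R$. For bounded $r$ and $|s-s_0|\le\delta^{2/3}$, Taylor expansion gives

$$Z^0=-q\,(s-s_0-\delta r/c_\ell)+o(\delta).\tag{S4}$$

Let $Y^0$ solve (S2) with $Z^0$ in place of $Z$. Then $Y\le Y^0$, with equality until the first cell fires. For $s\le s_0-\delta$ we have $0<Z^0<2$, and hence $-2\le Y^0<0$.

As usual in the passage through a fold [12], we compare with the Airy solution

$$A(s)=-\nu\frac{d}{ds}\ln\operatorname{Ai}\big(-(q/\nu^2)^{1/3}s\big)$$

of $\nu A'=A^2+qs$. Its first pole is at a positive time of order $\nu^{2/3}\asymp\delta^{5/6}$. Let $s_1$ be $s_0$ plus this time.

By (S4), for each fixed $\iota>0$ the functions $A(s-s_0-\delta r/c_\ell\mp\iota\delta)$ are a subsolution and a supersolution, with margin $q\iota\delta/2$. On $[s_0-\delta^{2/3},s_0-\delta^{2/3}/2]$ they lie below $-c\delta^{1/3}$, so their initial differences from $Y^0$ are damped by a factor $\exp(-c\delta^{-1/4})$. From then on, until blow-up,

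$$A(s-s_0-\delta r/c_\ell-o(\delta))\le Y^0\le A(s-s_0-\delta r/c_\ell+o(\delta)).\tag{S5}$$

Since $J^-$ decreases with $r$ on each side of the block, the upper bound for a given $r$ also holds for all more distant cells.

*Step 2: the ignition front.* Put $\sigma=(s-s_1)/\delta$, $\hat Y=\delta Y/\nu$ and $\hat Z=\beta^{-2}\delta^{-1/2}Z$. Then $\hat Y_\sigma=\hat Y^2-\hat Z$.

Let $m(\sigma)$ be the measure of the set of cells that have fired. By (S5), $\hat Y\to(r/c_\ell-\sigma)^{-1}$ for $\sigma<0$, and only cells with bounded $r$ can fire at bounded $\sigma$. By Helly's theorem a subsequence of the monotone functions $m$ converges, and we denote the limit by $m$ too.

For bounded $r$ and $\sigma$ we have $Z^0=O(\delta^{5/6})$ and $J^+=\sqrt\delta\,(\mathcal Im+o(1))$. Thus $\hat Z\to\beta^{-2}\mathcal Im$, which does not depend on the cell. Identically forced Riccati equations reduce to a single linear equation, a device familiar from globally coupled oscillators [13]. Writing $\hat Y=-\psi'/\psi$, we obtain

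$$\psi\to(r/c_\ell)\,\psi_1-\psi_2,\qquad \psi_i''=\beta^{-2}(\mathcal Im)\,\psi_i,$$

where $\psi_1=1$ and $\psi_2=\sigma$ for $\sigma\le0$.

A cell fires at the first zero of $\psi$, which is simple. Since $\psi_1\ge1$ and $(\psi_2/\psi_1)'=\psi_1^{-2}$, the limiting fired set is $\{r<c_\ell\psi_2/\psi_1\}$. As long as this bound is below $2\ell_*$, no cell behind the old block takes part, and $m'=c_\ell\psi_1^{-2}$. The substitution

$$m(\sigma)=c_\ell\,a\,M(\sigma/a),\qquad \psi_1(\sigma)=\Psi(\sigma/a),\qquad a=(\beta^2/c_\ell)^{2/7},$$

gives (6). Hence $m$ increases to $c_\ell aM_\infty=F(\ell)<2\ell_*$, and the description holds for all $\sigma$.

Cells with fixed $r<F(\ell)$ therefore fire at bounded $\sigma$. For fixed $r_0>F(\ell)$ the limiting $\psi$ is positive and unbounded, so $\psi'(\sigma_1)>0$ for some $\sigma_1\ge1$.

All cells with $r\ge r_0$ then reach $\sigma_1$ unfired and with $Y<0$. For $r\le K\delta^{-1/6}$ this follows by comparison, because $|E_x|\le1$ gives $\hat Z\ge\beta^{-2}\mathcal Im-o(1)$. For $r\ge K\delta^{-1/6}$ with $K$ large, it holds because $Z^0>0$ up to that time.

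*Step 3: no second ignition.* We claim that

$$Z>0\quad\text{on }\mathcal R\text{ for }s\ge s_1+\delta.\tag{S6}$$

First let $s\le s_1+s_2$, where $s_2$ is a small constant. A set of cells of measure at least $c$ has fired by the time $s_1+\delta/2$. Hence

$$
Z^0\ge c\min(\delta r,1)-C(s-s_0),\qquad J^+\ge c\sqrt{s-s_1}-C\delta(r+1).
$$

If $\delta r>K(s-s_0)$ with $K$ large, the first bound suffices. Otherwise

$$Z\ge c\sqrt{s-s_1}-C(s-s_1)-C\delta^{5/6}\ge\tfrac c2\sqrt{s-s_1}.\tag{S7}$$

The constant $s_2$ need not change when $I$ shrinks.

For $s\ge s_1+s_2$, Step 2 gives

$$
\begin{aligned}
Z&\ge1-\ell E(x,s)+F(\ell)E(x,s-s_\ell)-o(1)\\
&\ge1-\ell\int_{s-s_\ell}^{s}\frac{e^{-s'}}{\sqrt{\pi s'}}\,ds'-|F(\ell)-\ell|-o(1).
\end{aligned}
$$

The integral decreases strictly from its value $1/\ell$ at $s=s_\ell$. So $Z\ge c$ on this range if $I$ is small, which proves (S6). A cell with $Y\le0$ at some time $s\ge s_1+\delta$ therefore never fires.

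*Step 4: the edge is sharp.* Let $\Sigma=\delta^{-1/10}$ and consider the cells in $[2\eta,2\ell_*]$. Call a cell *fired* if it blows up at some $\sigma<\Sigma$, *safe* if it reaches $\Sigma$ with $\hat Y<0$, and *undecided* otherwise. The fired and safe sets are relatively open, and they contain the left and right endpoints respectively.

By (S7), $c\le\hat Z\le C\sqrt\Sigma$ on $[1,\Sigma]$. An undecided cell must then satisfy

$$c\le\hat Y\le\Sigma\quad\text{on }[1,\Sigma-C],\tag{S8}$$

since otherwise $\hat Y$ would turn negative or blow up within a time $C$. It also has $\hat Y\ge-C$ on $[-1,1]$.

Suppose that $\xi_1<\xi_2$ are undecided and that $\Delta=\xi_2-\xi_1\ge\eta^2$. The difference $D=Y_1-Y_2$ solves

$$\nu D_s=(Y_1+Y_2)D+Z_2-Z_1 .$$

On $[s_0-\delta^{2/3}/2,\ s_1-\delta]$ no cell has fired, and (S3) gives $Z_2-Z_1\ge c\delta\Delta$. By (S5), the propagator from a time $s'$ to $s_1-\delta$ is bounded above and below by ratios of Airy functions. It is at least $c\delta^{-1/3}$ for $s'\in[s_0-\delta^{5/6},s_0]$, and at most $\exp(-c\delta^{-1/4})$ for $s'=s_0-\delta^{2/3}/2$. Thus $\hat D=\delta D/\nu$ satisfies

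$$\hat D(-1)\ge c\,\frac{\delta}{\nu^2}\cdot\delta\Delta\cdot\delta^{5/6}\cdot\delta^{-1/3}\ge c\Delta .$$

On $[-1,\Sigma]$ we have $|\hat Z_2-\hat Z_1|\le C\delta^{1/2}\Delta$, and the integral of this bound is $o(\Delta)$. Variation of constants and the lower bounds on $\hat Y$ now give

$$\hat D(\Sigma-C)\ge c\Delta e^{c\Sigma}\ge c\,\delta^{14}\exp(c\delta^{-1/10}).$$

This contradicts the upper bound in (S8).

The undecided set therefore has diameter below $\eta^2$. By connectedness it is nonempty, all cells to its left are fired, and all cells to its right are safe. Let $\lambda$ be one of its points. Step 2 gives $\lambda=F(\ell)+o(1)$.

This proves (i), and with Steps 2 and 3 it shows that no other cell fires. For $s\ge1/(2\delta)$ the kernels equal $e^{-|x|}+o(1)$, which gives the stated value of $Z$. Since $Y<0$, it relaxes to $-\sqrt Z+o(1)$. ∎

### S3. One complete jump

In this section $d_1=d_2=0$. Let $N=4\lceil\delta^{-2}\rceil$. Given lengths $\mathbf l=(l_0,\dots,l_{N-1})$ near $\ell_*$, put $\xi_0=0$ and $\xi_{j+1}=\xi_j-l_j$. The block $B_j=(\xi_{j+1},\xi_j)$ is assigned the age $a_j=(j+\frac12)T_a$. By (S1), $B_0$ is excited, $B_1,\dots,B_4$ are refractory, and the older blocks have recovered. Let

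$$W=(1-\partial_x^2)^{-1}\sum_{j=0}^4\bar y(a_j)\,\mathbf 1_{\delta B_j}.$$

Cells at the edge of a block may follow the repelling branch of $f$, so we allow them to behave arbitrarily. *Seam* $j$, for $0\le j\le N$, is the set $|\xi-\xi_j|<(j+2)\eta$. The seams have total $\xi$-measure $O(N^2\eta)=O(\delta^3)$.

A continuous state with values in $Q$ is *$\mathbf l$-admissible* if $|w-W|\le\delta^2$ everywhere and, outside the seams,

$$
\begin{array}{lll}
|y-\bar y(a_0)|\le\delta,&|v-\bar v(a_0)|\le\theta\sqrt\delta&\text{on }B_0,\\
|y-\bar y(a_j)|\le\delta,&|v-\bar v(a_j)|\le\eta&\text{on }B_j,\ 1\le j\le4,\\
|y+\mu|\le\delta\mu,&|v+bW-\mu^2|\le\delta\mu^2&\text{elsewhere.}
\end{array}\tag{S9}
$$

We call the last line the *rest bounds*, and take $\mathcal R$ to be the set where they are imposed.

For the solution starting from such a state, let $T$ be the first time at which $v(\delta\ell_*/2,T)=\bar v(a_0)$. Define the new length by

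$$\ell'=\frac{\ell_*}2+\int_{\ell_*/2}^{2\ell_*}\frac{v(\delta\xi,T)}{\bar v(a_0)}\,d\xi .$$

**Lemma 3.** *Let $I$ be small and $\mathbf l\in I^N$. Given $\kappa>0$, choose $\delta$ and then $\mu$ small. Then $|\ell'-F(l_0)|<\kappa$ and $|T-T_a|<\kappa$, and the excited set passes from $\delta B_0$ to $[0,\delta\ell']$ as in Theorem 1(b), with dark time $\theta s_{l_0}$.*

*The shifted state $U(\cdot+\delta\ell',T)$ satisfies the bounds for $\mathbf l'=(\ell',l_0,\dots,l_{N-2})$ with a uniform positive margin. This holds everywhere for $w$. For $(y,v)$ it holds at every cell that was outside the old seams and is at $\xi$-distance at least $\eta$ from the new edge.*

*Proof.* Put $\ell=l_0$, $t_*=\Theta(\bar v(a_0))$ and $s=(t-t_*)/\theta$. Since $bw=O(\mu^2)$, Lemma 1(a) applies to the cells of $B_0$ outside the seams. They fall at times $s=S_0(\xi)=O(\sqrt\delta)$, and we set $S_0=0$ on the seams. By (S1), the blocks $B_1,\dots,B_4$ stay on the lower branch until a fixed time after $t_*$.

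*The inhibitor field.* We split the source $y$ in the equation for $w$ into four parts:

1. steps of size $-3$ at the falls in $B_0$ and of size $+3$ at the firings in $\mathcal R$;
2. the singular excursions of $B_0,\dots,B_4$ and of the fired cells, with their steps removed;
3. a bounded error on the seams, and an $O(\eta)$ error on $B_1,\dots,B_4$;
4. a bounded remainder which, for each cell, is $o(1)$ outside a set of times of measure $o(\theta)$.

This splitting is valid as long as the unfired cells of $\mathcal R$ have $y=o(1)$ and $B_4$ follows its excursion. The estimates below reproduce these conditions with room to spare, so by continuity it is valid throughout.

Since $3b/\mu^2=2/\delta$, Duhamel's formula gives

$$bw/\mu^2=P-J^-+J^++e.\tag{S10}$$

The terms $J^\pm$ come from part 1. Part 2 is continuous in $t$, uniformly in $\mu$, so it contributes $\frac{2}{3\delta}(1-\partial_x^2)^{-1}$ applied to it, up to $o(1)$. We define $P$ as the average of this expression over the preceding $\sqrt\mu$ time units, extending it as a constant to $t<0$. Then $\mu^2P_t=o(\mu)$.

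Part 4 contributes $o(1)$, because the heat kernel has only an $s^{-1/2}$ singularity. Part 3 is estimated using $E\le1$ and $|E_x|\le1$. Including the initial error in $w$, we obtain

$$
e=e_0+e_1+o(1),\qquad |e_0|\le\delta e^{-t/\theta},\qquad |e_1|+|\partial_xe_1|\le C\delta^3.\tag{S11}
$$

*Before the jump.* For $s\le-1$ we have $J^\pm=0$. Apply Lemma 1(b) with $\bar p=\mu^2P$ to the cells of $\mathcal R$. At $s=-1$ it gives

$$|Y+1|+|V-1|\le C\delta^3,\qquad |V(x)-V(x')|\le C\delta^3|x-x'|+o(1).$$

*During the jump.* For $-1\le s\le1/\delta$, the first equation of (2) reads

$$\nu Y_s=Y^2-Z,\qquad Z=(v+bw)/\mu^2+\mu Y^3/3 .$$

Until $Y$ reaches $\mu^{-1/8}$, the cubic term is $o(1)$ and $v$ changes by $O(\theta\mu^{7/8})=o(\mu^2)$.

If $Y$ reaches this level, it does so transversally. We then freeze $v$ and the cubic term in the definition of $Z$, and continue $Y$ by the Riccati equation. This continuation blows up within an $s$-time $o(1)$, and by Lemma 1(a) the actual cell reaches $y=3+o(1)$ within an $s$-time $o(1)$ as well. We may therefore use the blow-up time as the firing time in (S10).

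Thus (S2) holds with $R=V|_{s=-1}-1+e+o(1)$, and (S3) is satisfied for small $\mu$. Lemma 2 applies. From now on we count the cells with $|\xi-\lambda|\le\eta^2$ as a seam.

*After the jump.* For $s\ge1/\delta$ take $\bar p=\mu^2\big(P+(J^+-J^-)|_{s=\infty}\big)$. This adds to $e$ only a term $O(e^{-s})$. By Lemma 2(ii), the unfired cells are near rest if $I$ is small. By Lemma 1(c) and (S1), the cells of $B_4$ come near rest a fixed time before $T_a$.

Lemmas 1(a) and 2(i) give $T=T_a+o(1)$. They also show that, on $[2\eta,\lambda-\eta^2]$,

$$|v(T)-\bar v(a_0)|\le C\theta\delta^{9/10},\qquad y(T)=\bar y(a_0)+o(1).$$

Hence $\ell'=\lambda+O(\eta^2)$, and the first line of (S9) holds with a margin.

The old $B_0$ ends within $o(1)$ of $(\bar y,\bar v)(a_1)$. On $B_1,B_2,B_3$ the reduced flow $v'=h_-(v)-\gamma v$ multiplies differences by at most $e^{-\gamma T}$, and $y=h_-(v)+o(1)$. This gives the second line.

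Finally, let $W'$ be the profile for $\mathbf l'$. At $t=T$, (S10) and (S11) give $w=W'(x-\delta\ell')+O(\delta^4)$ and $\bar p=bW'(x-\delta\ell')+O(\delta^3)\mu^2$. Lemma 1(b) then yields the rest bounds with $C\delta^3$ in place of $\delta$. The statement about the excited set follows from the fall times, the firing times and the measure of the seams. ∎

*Old seams heal.* A cell to the left of $\xi_{N/4}$ is at an $x$-distance of at least $c/\delta$ from $B_0,\dots,B_4$ and from the new block. There $P$ and $J^\pm$ are $O(e^{-c/\delta})$, so Lemma 1(b,c) applies with $\bar p=0$. We conclude:

**(H)** Along consecutive cycles of the kind in Lemma 3, a cell that has been to the left of $\xi_{N/4}$ for $n_0=\lceil2T_0/T_a\rceil+1$ cycles satisfies the rest bounds with a margin, whatever its earlier state. A cell there that satisfies the rest bounds does so with a margin one cycle later.

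Note that $n_0<N/8$ for small $\delta$.

### S4. Periodic and persistent jumping: proof of Theorem 1

Fix $\delta$ and $\mu$. Constants may now depend on both, but not on $d=(d_1,d_2)$.

*Small diffusion.* Consider initial data with values in $Q$ that lie in a bounded subset of $U_*+H^1$. On bounded time intervals the solutions are bounded in $U_*+H^1$, uniformly in $d$. An energy estimate for the difference shows that they are within $O(\sqrt{|d|})$ in $L^2$ of the solutions for $d=0$. By interpolation they converge uniformly as $d\to0$.

We always compute $T$ and $\ell'$ from the flow with $d=0$. Lemma 3 and (H) have margins and concern at most $n_0$ cycles, so they remain true on such a bounded set for small $d$. Small changes of the other coefficients are covered in the same way by Gronwall's inequality.

*Truncation.* We extend the bounds (S9) across the seams. They equal the bounds of $Q$ for $|\xi-\xi_j|\le(j+1)\eta$, and are interpolated linearly over the rest of seam $j$. Let $\Pi_{\mathbf l}$ truncate each of $y,v,w$ pointwise to its bounds. Then $\Pi_{\mathbf l}U$ is admissible for every $U\in U_*+H^1$.

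By Lemma 3, the state reached after one cycle is unchanged by $\Pi_{\mathbf l'}$, except possibly for $(y,v)$ on the image of seam $N$. Indeed, for $j<N$ the old seam $j$ becomes exactly the unconstrained part of the new seam $j+1$.

*A compact invariant set.* By Lemma 1(b) and (S10), there is $x_0$ such that $y\le-\mu/2$ for $|x|\ge x_0$ throughout the cycle. There $f'(y)\le-\mu$.

Let $\chi$ be smooth and nondecreasing, with $\chi'$ compactly supported and equal to $1$ on $[-x_0-1,x_0+1]$. Put $\omega=\exp\big(K\chi(x-\delta\ell't/T)\big)$ and

$$
\begin{aligned}
\mathcal E_0&=\int\big[\varepsilon(y-y_*)^2+(v-v_*)^2+b\theta(w-w_*)^2\big]dx,\\
\mathcal E_1&=\int w_x^2\,dx,\qquad \mathcal E_2=\int\omega\,(\varepsilon y_x^2+v_x^2)\,dx .
\end{aligned}
$$

The cross terms cancel in $\mathcal E_0'$, and the region $|x|\le x_0$ contributes at most a constant. So $\mathcal E_0'\le-c\mathcal E_0+C$. The equation for $w$ gives $\mathcal E_1'\le-c\mathcal E_1+C\mathcal E_0$. Further,

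$$
\begin{aligned}
\tfrac12\mathcal E_2'\le{}&\int\omega\big[f'(y)y_x^2-\gamma v_x^2-bw_xy_x\big]dx-\frac{K\delta\ell'}{2T}\int\chi'\omega\,(\varepsilon y_x^2+v_x^2)\,dx\\
&+\tfrac12\int\omega_{xx}\,(d_1y_x^2+d_2v_x^2)\,dx .
\end{aligned}
$$

Since $f'\le1$, choosing $K$ large and then $d$ small gives $\mathcal E_2'\le-c\mathcal E_2+C\mathcal E_1$. The shift by $\delta\ell'$ at $t=T$ restores the initial weight.

The truncation bounds have square-integrable derivatives, and $U_*$ obeys them for large $|x|$. Hence $\Pi_{\mathbf l}$ raises each $\sqrt{\mathcal E_i}$ by at most a constant. Choose $R_0$, $R_1$, $R_2$ large, in this order, and then $d$ small. Truncation followed by one cycle and the shift then maps

$$\mathcal K=\{U\in U_*+H^1:\ \mathcal E_i\le R_i,\ i=0,1,2\}$$

into its interior. The set $\mathcal K$ is convex and weakly compact, and weak convergence in it is locally uniform convergence.

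*Parts (a) and (b).* For $(\ell,U)\in I\times\mathcal K$ take $\mathbf l=(\ell,\dots,\ell)$. Run one cycle from $\Pi_{\mathbf l}U$, and call the shifted result $U'$. Consider the map

$$(\ell,U)\mapsto\big(\operatorname{proj}_I[\ell\pm(\ell'-\ell)],\ U'\big),$$

where the sign is that of $\ell_*=\ell_\pm$ and $\operatorname{proj}_I$ is the nearest-point projection.

The flow is continuous under locally uniform convergence of bounded data, and $T$ is a transversal crossing time. The map is therefore continuous, and the Schauder–Tychonoff theorem gives a fixed point. At the endpoints of $I$ the increment $\pm(F(\ell)-\ell)$ points strictly inward, and for small $\delta$ so does $\pm(\ell'-\ell)$. The fixed point thus has $\ell'=\ell$ and $U'=U$.

It remains to show that the truncation does nothing at this fixed point. It can act only on the image of seam $N$. Follow a cell of that set backward through the preceding $n_0$ cycles. At the start of each it lay outside that set, so it was not truncated, and $w$ is never truncated. By (H) the cell satisfies the rest bounds.

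Hence $\Pi_{\mathbf l}U=U$, and $U$ generates an exact solution of (2) with $L=\delta\ell$. Since $\ell_*$ is the only zero of $F(\ell)-\ell$ in $I$, Lemma 3 with a smaller tolerance gives (a) and (b).

*Part (c).* Take $\mathbf l=(\ell_0,\dots,\ell_0)$. Consider initial data in the interior of $\mathcal K$ that satisfy, with a margin, both the truncation bounds and the rest bounds for all $\xi<\xi_{N/2}$. These data form an open set. It is nonempty for large $R_i$, as one sees by interpolating the central values in (S9) across the seams and matching to $U_*$ far away. By (H), the periodic state lies in the set belonging to its own length. Its values are interior to $Q$, by the maximum principle estimate at the start of S5, which holds for any bounded entire solution.

Since $F$ maps $I$ into its interior, the new length again lies in $I$. Every cell that leaves seam $N$ either satisfied the rest bounds initially or has spent $n_0$ cycles to the left of $\xi_{N/4}$. By (H) and induction, the solution is admissible after every cycle without any truncation, and it remains in $\mathcal K$. Lemma 3 gives $|\ell_{n+1}-F(\ell_n)|<\kappa$ for all $n$, and summing a geometric series gives the second bound. ∎

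### S5. Exclusion of traveling pulses: proof of Theorem 2

The maximum principle gives $\sup|w|\le\sup|y|$ and $\sup|v|\le5(\sup|y|+\mu)$. Evaluating the first equation of (2) at the extrema of $y$ then gives $|y|<6$, so every TP takes values in $Q$.

Write $\alpha=c_p^{-2}$, regard the TP as a function of $t$, and let $\Delta$ denote deviations from $U_*$. For $d=0$,

$$
\begin{aligned}
&\frac{d}{dt}\Big[\tfrac12\big(\varepsilon\,\Delta y^2+\Delta v^2+b\theta\,\Delta w^2\big)-b\alpha\,w'\Delta w\Big]\\
&\qquad=\Delta y\,\big(f(y)-f(y_*)\big)-\gamma\,\Delta v^2-b\,\Delta w^2-b\alpha\,w'^2 .
\end{aligned}\tag{S12}
$$

The right-hand side is nonpositive while $y\le0$. Positive $d$ adds only total derivatives and nonpositive terms. Integrating over the line shows that every TP reaches $y=0$, and we place the first such time at $t=0$.

Suppose that there are TPs with $|c_p|\ge c_0$ along a sequence $d\to0$, possibly with $d\equiv0$. In each equation the first derivative is the convolution of the bounded kinetics with a probability kernel, so these derivatives are uniformly bounded. A subsequence therefore converges to a bounded solution of the traveling-wave equations with $d=0$ and some $\alpha\ge0$, satisfying

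$$y\le0\ \text{ for }t\le0,\qquad y(0)=0.\tag{S13}$$

We show that this is impossible for small $\mu$, whatever the value of $\alpha$.

By (S12) the dissipation is integrable over $t<0$, so the solution tends to $U_*$ as $t\to-\infty$. Integrating (S12) then gives $\alpha\,w'\Delta w>0$ for $t\le0$. Hence $\alpha>0$, and $w$ is strictly monotone on $t\le0$.

We have $w=G*y$, where $G$ is a two-sided exponential probability density proportional to $e^{\lambda t}$ for $t<0$. Here $\lambda$ is the positive root of $\alpha\lambda^2-\theta\lambda=1$, and $\|G'\|_{L^1}\le2\lambda$. There are three cases.

*Case 1: $\lambda\le\mu^{-1/2}$.* Then $bw'=o(\mu)$. Lemma 1(b) with $\bar p=bw$ keeps $y$ near $-\mu$.

*Case 2: $w$ increases.* Take $\bar p=bw$, so that $\bar p'\ge0$. The first stage in the proof of Lemma 1(c) gives $v+bw\ge\mu^2/2$ for $t\le0$. Then $y'<0$ whenever $y=-\mu/2$, so $y$ cannot reach $0$.

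*Case 3: $w$ decreases and $\lambda>\mu^{-1/2}$.* For $t\le0$ we have $v'\le\mu-\gamma v$, so $v\le5\mu$. For $t\le\mu^{1/4}$ it follows that $v\le C\mu^{1/4}$, and hence that $y\ge-C\mu^{1/8}$. For $t\le0$, the times after $\mu^{1/4}$ carry weight at most $\exp(-\mu^{-1/4})$ in $G*y$. Thus $-o(1)\le w\le w_*$, which gives $bw=o(\mu^2)$. Lemma 1(b) with $\bar p=0$ again keeps $y$ near $-\mu$.

Each case contradicts (S13). ∎
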